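\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\rz}{{\mathbb R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Two-particle bound states on the half-line]{An elementary approach to two-particle bound states on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Egger, Kerner and Pankrashkin, which
locates the essential spectrum of two interacting particles on the half-line
and shows that the number of eigenvalues below it is positive and finite. All
potentials of the original theorem are covered, including those with a
non-integrable repulsive core. The argument uses neither the decay, nor the
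positivity, nor the simplicity of the one-particle ground state.
\end{abstract}
\maketitle

\section{Introduction}

This note deals with the spectrum of the Hamiltonian
\begin{equation}\label{ham}
H=-\frac{\partial^2}{\partial x_1^2}-\frac{\partial^2}{\partial x_2^2}
+v\Big(\frac{|x_1-x_2|}{\sqrt2}\Big)
\end{equation}
of two particles on $\rz_+:=(0,\infty)$ with Neumann boundary conditions.
Roughly speaking, if the interaction $v$ binds the particles to each other,
then the endpoint of the half-line traps the pair, but only in finitely many
states. Trapping was found by Kerner and M\"uhlenbruch \cite{KM} for a hard-wall
interaction, and the result for general potentials is due to Egger, Kerner and
Pankrashkin \cite{EKP}. Roos and Seiringer \cite{RS} later treated different
masses and higher dimensions. In dimension one they assume $v\in L^1+L^\infty$,
which leaves out the strong singularities, such as that of the Lennard-Jones
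potential, allowed in \cite{EKP}. Our aim is a simpler proof of the theorem of
\cite{EKP} in its full generality.

We keep the notation of \cite{EKP}. Thus $\cD(A)$ is the domain of a
semibounded self-adjoint operator $A$, and $A[\cdot,\cdot]$ is its form, with
domain $\cD[A]$. Functions are real-valued unless stated otherwise. The
hypotheses on $v:\rz_+\to\rz$ are as follows:
\begin{enumerate}
\item[(A)] $v$ is bounded from below and locally integrable on the open
half-line $\rz_+$.
\item[(B)] For the operator $h$ in $L^2(\rz_+)$ with the form
\[
h[f,f]=\int_{\rz_+}\big((f')^2+vf^2\big)\,\ud x,\quad
\cD[h]=\big\{f\in H^1(\rz_+):\,vf^2\in L^1\big\},
\]
the number $\varepsilon_0:=\inf\sigma(h)$ is an isolated eigenvalue.
\item[(C)] $\varepsilon_0<\liminf_{x\to\infty}v(x)$.
\end{enumerate}
By \eqref{ham} we mean the self-adjoint operator in $L^2(\rz_+^2)$ whose form is
\[
H[u,u]=\iint_{\rz_+^2}\Big(|\nabla u|^2
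+v\Big(\frac{|x_1-x_2|}{\sqrt2}\Big)u^2\Big)\,\ud x_1\ud x_2,
\]
on the set of all $u\in H^1(\rz_+^2)$ for which this integral is finite.

\begin{theorem}[\cite{EKP}]\label{main}
Under the assumptions \textup{(A)--(C)} one has
$\sigma_{\mathrm{ess}}(H)=[\varepsilon_0,\infty)$. Below $\varepsilon_0$ the
operator $H$ has at least one eigenvalue, and only finitely many, counted with
multiplicity.
\end{theorem}

The main simplification concerns finiteness. In \cite{EKP} it is derived, along
the lines of \cite{MT}, from a partition of unity, a Feshbach projection onto
the ground state of $h$, an Agmon estimate for this state and the Bargmann
bound. A separate bracketing argument bounds the essential spectrum from below.
The same plan is followed in \cite{RS}. We replace these steps by one inequality
on the segments $x_1+x_2=\mathrm{const}$, which results from applying
$h\ge\varepsilon_0$ to a function multiplied by an explicit cut-off
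(Appendix~\ref{app}). Together with the Cauchy--Schwarz inequality, it bounds
the form of $H-\varepsilon_0$ from below by a form on a bounded triangle. The
general idea of using cross-sections whose energy is exponentially close to the
threshold is not new, see e.g.\ \cite{DLO}, and see \cite{EKP2} for truncated
one-dimensional operators. The point here is that the required bound can be
obtained in a few lines, with no reference to any eigenfunction.

For existence we use a product test function, as in \cite{EKP,RS}, and we
evaluate its energy through the weak eigenvalue equation, as in \cite{RS}. The
exponential profile of \cite{RS} fails when $v$ is not integrable at the origin
(Remark~\ref{rise}), while the profile of \cite{EKP}, which goes back to
\cite{LP}, is a truncated fractional power of a primitive of the squared ground
state. We show that dilations of the single function $(1+2t)e^{-t}$ work for
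every $v$. The underlying mechanism, a gain of energy under a small deformation
of a threshold solution, is that of Goldstone and Jaffe \cite{GJ}.

Apart from basic facts on forms and Sobolev spaces, we rely only on Weyl's
criterion and on the compactness of the resolvent of the Neumann Laplacian in a
triangle.

\section{Proof of Theorem~\ref{main}}

\subsection{Reduction to a sector}
Set $V(x):=v(|x|)-\varepsilon_0$ for $x\in\rz\setminus\{0\}$. In the coordinates
$x=(x_1-x_2)/\sqrt2$ and $y=(x_1+x_2)/\sqrt2$ the quadrant becomes the sector
$\Omega:=\{(x,y):|x|<y\}$, and $H-\varepsilon_0$ becomes the operator $Q$ in
$L^2(\Omega)$ with
\[
Q[u,u]=\iint_\Omega\big(u_x^2+u_y^2+V(x)u^2\big),\quad
\cD[Q]=\big\{u\in H^1(\Omega):\,Vu^2\in L^1\big\}.
\]
Subscripts $x$ and $y$ denote partial derivatives. It therefore suffices to
prove the following statement.

\begin{prop}\label{propQ}
The spectrum of $Q$ contains $[0,\infty)$, and the spectral subspace $E$ of $Q$
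for the interval $(-\infty,0)$ satisfies $1\le\dim E<\infty$.
\end{prop}

Indeed, $[0,\infty)$ has no isolated points, so it then lies in
$\sigma_{\mathrm{ess}}(Q)$, and the rest of the spectrum consists of $\dim E$
negative eigenvalues, counted with multiplicity.

The hypotheses enter through three facts. Consider the form
\[
\ell[f,g]:=\int_\rz\big(f'g'+Vfg\big)\,\ud x,\quad
\cD[\ell]:=\big\{f\in H^1(\rz):\,Vf^2\in L^1\big\},
\]
and let $\psi\in\cD[\ell]$ be the even extension of an eigenfunction of $h$ for
$\varepsilon_0$, normalized by $\int_\rz\psi^2=1$. If $f\in\cD[\ell]$, then the
functions $\rz_+\ni x\mapsto f(\pm x)$ belong to $\cD[h]$. Using (B) on each
half-line we get
\begin{align}
\ell[f,f]&\ge0\quad\text{for all }f\in\cD[\ell],\label{pos}\\
\ell[\psi,f]&=0\quad\text{for all }f\in\cD[\ell].\label{weak}
\end{align}
By (A) and (C) there are constants $\kappa,a,M>0$ such that
\begin{equation}\label{low}
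V\ge\kappa^2-M\,\mathbf{1}_{(-a,a)}\quad\text{a.e.\ in }\rz.
\end{equation}
Recall also that a function in $H^1(\Omega)$ restricts to an $H^1$ function on
almost every horizontal and almost every vertical section of $\Omega$.

\subsection{Essential spectrum}
We check that $[0,\infty)\subset\sigma(Q)$ by a standard Weyl sequence. For
$\theta\in C_0^\infty(\Omega)$ the function $\psi\theta=\psi(x)\theta(x,y)$ lies
in $\cD[Q]$, and for all $w\in\cD[Q]$ the product rule gives
\[
Q[\psi\theta,w]=\iint_\Omega\big(\psi'(\theta w)_x+V\psi\,\theta w\big)
+\iint_\Omega\big(\psi\nabla\theta\cdot\nabla w-\psi'\theta_x w\big).
\]
The first integral vanishes by \eqref{weak}, applied for almost every $y$. In
the second one we integrate by parts, since $\psi\nabla\theta$ is an $H^1$
vector field with compact support in $\Omega$. This shows that
\[
\psi\theta\in\cD(Q),\qquad Q(\psi\theta)=-\psi\,\Delta\theta-2\psi'\theta_x,
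\]
and by linearity the same holds for complex-valued $\theta$.

Fix $k\ge0$ and $\zeta\in C_0^\infty(\Omega)$ with $\zeta(0,1)\ne0$. As $\Omega$
is a cone, the functions $\theta_n(x,y):=e^{iky}\zeta(x/n,y/n)$ belong to
$C_0^\infty(\Omega)$. Both $(\Delta+k^2)\theta_n$ and $\partial_x\theta_n$ are
uniformly $O(1/n)$, and they are supported in a horizontal strip of width $O(n)$.
Since $\psi\in H^1(\rz)$, it follows that
$\|(Q-k^2)(\psi\theta_n)\|^2=O(1/n)$. On the other hand, by dominated
convergence,
\[
\frac1n\,\|\psi\theta_n\|^2
=\int_0^\infty\!\!\int_\rz\psi(x)^2\zeta(x/n,t)^2\,\ud x\,\ud t
\longrightarrow\int_0^\infty\zeta(0,t)^2\,\ud t>0 .
\]
Hence $k^2\in\sigma(Q)$.

\subsection{Existence of a bound state}
To see that $E\ne\{0\}$ we need one function $u\in\cD[Q]$ with $Q[u,u]<0$. For
$f\in H^1(\rz_+)$ put
\[
u(x,y):=\psi(x)f(y),\qquad G(x):=\int_{|x|}^\infty f(y)^2\,\ud y .
\]
Then $u\in\cD[Q]$. Since $G$ is bounded and Lipschitz, we have
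$G\psi\in\cD[\ell]$, and $\ell[\psi,G\psi]=0$ by \eqref{weak}. Integrating first
in $y$ and then using this equation, we obtain
\begin{equation}\label{energy}
\begin{split}
\iint_\Omega\big(u_x^2+Vu^2\big)
&=\int_\rz\big((\psi')^2+V\psi^2\big)G=-\int_\rz\psi\psi'G'\\
&=\int_0^\infty(\psi^2)'f^2=-\psi(0)^2f(0)^2-2\int_0^\infty\psi^2ff' .
\end{split}
\end{equation}
Moreover, $\iint_\Omega u_y^2\le\int_0^\infty(f')^2$. Now take
\[
f(y):=g(\delta y),\qquad g(t):=(1+2t)e^{-t},\qquad\delta>0 .
\]
Here $g'(t)=(1-2t)e^{-t}$, so that $\int_0^\infty(g')^2=\frac12$ and
$g(0)g'(0)=1$. As $gg'$ is bounded and $2\int_0^\infty\psi^2=1$, dominated
convergence gives
\[
\frac{Q[u,u]}{\delta}\le\frac12-2\int_0^\infty\psi(x)^2\,(gg')(\delta x)\,\ud x
\;\xrightarrow{\ \delta\to0\ }\;-\frac12 .
\]
Thus $Q[u,u]<0$ for small $\delta$.

\begin{remark}\label{rise}
If $v$ is not integrable near $0$, then $\psi(0)=0$, and \eqref{energy} shows
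that $Q[u,u]\ge0$ for every non-negative, non-increasing $f$. This is why $g$ is
chosen to rise before it decays.
\end{remark}

\subsection{Finiteness of the number of bound states}
It remains to show that $\dim E<\infty$. Let $u\in\cD[Q]$ and
$C:=4Me^{\kappa a}$. By Proposition~\ref{slice} below, for almost every $y>a$,
\begin{equation}\label{cross}
\int_{-y}^y\big(u_x^2+Vu^2\big)\,\ud x
\ge-Ce^{-\kappa y}\int_{-a}^a u(x,y)^2\,\ud x .
\end{equation}
Choose $L\ge a+1$, independent of $u$, such that
$\int_L^\infty 2Cye^{-\kappa y}\,\ud y\le\frac12$, and let $T$ be the triangle
$\{(x,y):|x|<y<L\}$. For almost every $x\in(-a,a)$, and for $s\in(a,a+1)$ and
$y>L$, the Cauchy--Schwarz inequality yields
\[
u(x,y)^2=\Big(u(x,s)+\int_s^y u_y(x,t)\,\ud t\Big)^2
\le2u(x,s)^2+2y\int_a^\infty u_y(x,t)^2\,\ud t .
\]
We integrate over $(x,s)\in(-a,a)\times(a,a+1)\subset T$ and use $y\ge1$ to get
\[
\int_{-a}^a u(x,y)^2\,\ud x\le2y\Big(\iint_Tu^2+\iint_\Omega u_y^2\Big).
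\]
Inserting this into \eqref{cross} and integrating over $y>L$, we find
\[
\iint_{\Omega\setminus T}\big(u_x^2+Vu^2\big)
\ge-\frac12\iint_Tu^2-\frac12\iint_\Omega u_y^2 .
\]
Now add the remaining terms of $Q[u,u]$, namely $\iint_\Omega u_y^2$ and
$\iint_T(u_x^2+Vu^2)$. Since $V\ge-M$, the result is
\begin{equation}\label{triangle}
Q[u,u]\ge\frac12\iint_T\Big(|\nabla u|^2-(2M+1)u^2\Big)
\quad\text{for all }u\in\cD[Q].
\end{equation}

The Neumann Laplacian in $T$ has compact resolvent, so it has a finite number
$N$ of eigenvalues below $2M+1$, counted with multiplicity. If $u|_T$ is
orthogonal to the corresponding $N$ eigenfunctions, then $Q[u,u]\ge0$ by
\eqref{triangle}. But $E\subset\cD[Q]$, because $Q$ is bounded from below, and
$Q[u,u]<0$ for every non-zero $u\in E$. So no non-zero element of $E$ satisfies
these $N$ linear conditions, which means that $\dim E\le N$. This proves
Proposition~\ref{propQ} and Theorem~\ref{main}.\qed

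\begin{remark}
The proof also gives the version for antisymmetric functions noted in
\cite{EKP}. Define $h_0$ like $h$, with $H^1_0(\rz_+)$ in place of $H^1(\rz_+)$.
Assume (A), and assume (B) and (C) for $h_0$ and
$\varepsilon_*:=\inf\sigma(h_0)$. Then Theorem~\ref{main} holds, with
$\varepsilon_*$ in place of $\varepsilon_0$, for the restriction of $H$ to
antisymmetric functions, that is, to functions odd in $x$. Indeed, put
$V(x):=v(|x|)-\varepsilon_*$ and let $\psi$ be the normalized odd extension of a
ground state of $h_0$. Then \eqref{pos} and \eqref{weak} hold for odd $f$. Only
such $f$ occur, since $\psi^2$, $G$ and the function $\chi$ below are even, and
$\zeta$ may be chosen even in $x$.
\end{remark}

\appendix
\section{An inequality for Schr\"odinger forms on an interval}\label{app}

Here we prove the estimate \eqref{cross}. Only \eqref{pos} and \eqref{low} are
used.

\begin{prop}\label{slice}
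Let $y>a$, and let $f\in H^1(-y,y)$ satisfy $Vf^2\in L^1(-y,y)$. Then
\[
\int_{-y}^y\big((f')^2+Vf^2\big)\,\ud x
\ge-4Me^{\kappa(a-y)}\int_{-a}^af^2\,\ud x .
\]
\end{prop}

\begin{proof}
On $[-y,y]$ consider
\[
\chi(x):=1-\frac{\cosh\kappa x}{\cosh\kappa y}.
\]
Then $\chi(\pm y)=0$, $0\le\chi\le1$ and
$-\chi\chi''=\kappa^2\chi(1-\chi)\le\kappa^2(1-\chi^2)$. Therefore
\begin{align*}
\big((\chi f)'\big)^2&=\chi^2(f')^2-\chi\chi''f^2+(\chi\chi'f^2)'\\
&\le(f')^2+\kappa^2(1-\chi^2)f^2+(\chi\chi'f^2)',
\end{align*}
and the last term integrates to zero over $(-y,y)$. The function $\chi f$,
extended by zero, belongs to $\cD[\ell]$, so \eqref{pos} gives
\[
0\le\ell[\chi f,\chi f]\le\int_{-y}^y\big((f')^2+Vf^2\big)\,\ud x
+\int_{-y}^y(1-\chi^2)(\kappa^2-V)f^2\,\ud x .
\]
By \eqref{low} the last integral is at most $M\int_{-a}^a(1-\chi^2)f^2\,\ud x$.
For $|x|<a$ we have $1-\chi^2\le2(1-\chi)\le4e^{\kappa(a-y)}$, and the claim
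follows.
\end{proof}

\begin{thebibliography}{EKP2}

\bibitem[DLO]{DLO}
M.~Dauge, Y.~Lafranche and T.~Ourmi\`eres-Bonafos, \emph{Dirichlet spectrum of
the Fichera layer.} Integral Equations Operator Theory \textbf{90} (2018),
Art.~60.

\bibitem[EKP]{EKP}
S.~Egger, J.~Kerner and K.~Pankrashkin, \emph{Bound states of a pair of
particles on the half-line with a general interaction potential.} J.~Spectr.
Theory \textbf{10} (2020), 1413--1444. arXiv:1812.06500.

\bibitem[EKP2]{EKP2}
S.~Egger, J.~Kerner and K.~Pankrashkin, \emph{Attractive conical surfaces create
infinitely many bound states.} arXiv:1908.02554.

\bibitem[GJ]{GJ}
J.~Goldstone and R.~L.~Jaffe, \emph{Bound states in twisting tubes.} Phys.
Rev.~B \textbf{45} (1992), 14100--14107.

\bibitem[KM]{KM}
J.~Kerner and T.~M\"uhlenbruch, \emph{On a two-particle bound system on the
half-line.} Rep. Math. Phys. \textbf{80} (2017), 143--151.

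\bibitem[LP]{LP}
K.~Lu and X.-B.~Pan, \emph{Surface nucleation of superconductivity in
3-dimensions.} J.~Differential Equations \textbf{168} (2000), 386--452.

\bibitem[MT]{MT}
A.~Morame and F.~Truc, \emph{Remarks on the spectrum of the Neumann problem with
magnetic field in the half-space.} J.~Math. Phys. \textbf{46} (2005), 012105.

\bibitem[RS]{RS}
B.~Roos and R.~Seiringer, \emph{Two-particle bound states at interfaces and
corners.} J.~Funct. Anal. \textbf{282} (2022), 109455. arXiv:2105.04874.

\end{thebibliography}
\end{document}
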